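\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A Short Proof of Well-Posedness for a Forward-Backward Stochastic Differential System of Navier-Stokes Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Delbaen, Qiu and Tang attached to the incompressible Navier-Stokes equation in $\bR^d$ a forward-backward stochastic differential system (FBSDS) in which a backward equation on $(0,\infty)$ produces the pressure gradient. They proved that it has a unique local solution for data in $H^m$, $m>d/2$. We give a short, self-contained proof of this theorem. A single contraction solves the partial differential equation, and a single It\^o formula then yields both existence and uniqueness for the FBSDS. Stochastic flows, the equivalence of norms and the $H^m$ energy identity are not needed. The proof covers every $d\ge2$ and every real $m>d/2$, gives the representation at every starting point, and removes a boundedness condition from the uniqueness class.
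\end{abstract}

\noindent Keywords: forward-backward stochastic differential system, Navier-Stokes equation, Burgers' equation, four step scheme, It\^o-Krylov formula.

\section{Introduction}

We study the Navier-Stokes equation in $\bR^d$, written backward in time:
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\partial_tu+\frac{\nu}{2}\Delta u+(u\cdot\nabla)u+\nabla p+f=0,\quad t\le T;\\
&\nabla\cdot u=0,\qquad u(T)=G.
\end{aligned}\right.
\end{equation}
The unknowns are the velocity $u$ and the pressure $p$. The viscosity $\nu>0$ and the divergence-free fields $f$ and $G$ are given.

Let $W$ and $B$ be independent $d$-dimensional Brownian motions. For a vector field $w$ and $s>0$, put
\begin{equation}\label{F}
F_s[w](x):=\frac{27}{2s^3}\sum_{i,j=1}^d(w^iw^j)(x+B_s)
\big(B^i_{2s/3}-B^i_{s/3}\big)\big(B^j_s-B^j_{2s/3}\big)B_{s/3}.
\end{equation}
Delbaen, Qiu and Tang \cite{DQT} introduced the forward-backward stochastic differential system (FBSDS)
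\begin{equation}\label{FBSDS}
\left\{\begin{aligned}
dX_s(t,x)&=Y_s(t,x)\,ds+\sqrt\nu\,dW_s,\qquad X_t(t,x)=x;\\
-dY_s(t,x)&=(f+\tY_0)(s,X_s(t,x))\,ds-\sqrt\nu\,Z_s(t,x)\,dW_s,\qquad Y_T(t,x)=G(X_T(t,x));\\
-d\tY_s(t,x)&=F_s[Y_t(t,\cdot)](x)\,ds-\tZ_s(t,x)\,dB_s,\qquad \tY_\infty(t,x)=0.
\end{aligned}\right.
\end{equation}
In the first two lines $s$ runs over $[t,T]$. In the third it runs over $(0,\infty)$, and $\tY_0:=\lim_{\eps\downarrow0}E\tY_\eps$. Their main result, which is stated in full as Theorem \ref{main} below, is the following.

\begin{thm}[Delbaen, Qiu and Tang]
If $m>d/2$, $G\in H^m_\sigma$ and $f\in L^2(0,T;H^{m-1}_\sigma)$, then FBSDS \eqref{FBSDS} has a unique $H^m$-solution on some interval $(T_0,T]$. The fields $Y_t(t,x)$ and $\tY_0(t,x)$ are the velocity and the pressure gradient of the unique strong solution of \eqref{NS}.
\end{thm}

The proof in \cite{DQT} constructs the solution within the stochastic system. It establishes an equivalence of norms along the stochastic flow (Lemma 2.2 there), a linear theory with an $H^m$ energy identity (Lemma 4.1), and a local theory for coupled forward-backward stochastic differential equations (FBSDEs) of Burgers' type (Proposition 4.2). It then runs two nested fixed point arguments (Section 5.1).

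We solve \eqref{NS} first, directly, and rely on two observations.

The first is that $m>d/2$ gives $H^{m-1}\hookrightarrow L^q$ for some $q>d$. A force in $L^2(0,T;H^{m-1})$ can therefore be integrated along a Brownian motion with drift from \emph{every} starting point, and It\^o's formula applies to the solution of \eqref{NS}. No integration over the starting point is needed, so the flow plays no role.

The second concerns uniqueness. Given an arbitrary solution of \eqref{FBSDS}, regard $f+\tY_0$ as a known force. The first two lines are then the FBSDE of a forced Burgers' equation, and the same It\^o formula identifies $Y_t(t,x)$ with the local solution of that equation. The third line now says that this solution satisfies \eqref{NS}. The regularity and the incompressibility of the competing solution come out of the argument and need not be assumed.

The tools are classical. Solving the partial differential equation (PDE) first and then comparing $Y_s$ with $v(s,X_s)$ is the four step scheme of Ma, Protter and Yong \cite{MPY}. Delarue and Guatteri \cite{DG} adapted it to nonsmooth coefficients, and theirs is the method closest to our Section \ref{sec:burgers}; see also Issoglio and Jing \cite{IJ} and Nam and Xu \cite{NX} for rough coefficients. Lemma \ref{ito} is an elementary case of the estimate and the It\^o formula of Krylov \cite{Kr}, with mixed norms as in Krylov and R\"ockner \cite{KR}. Lemma \ref{pde} is the usual contraction for mild solutions, in the manner of Fujita and Kato \cite{FK}. The Gaussian integration by parts in Lemma \ref{pressure} is from \cite{DQT}, where Girsanov's theorem and a comparison with approximate decoupling fields also appear; we shorten the computation by recognizing an exact derivative. All these lemmas are proved below, and no result of the papers just named is assumed.

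Among other stochastic descriptions of \eqref{NS} are the Lagrangian formulas of Constantin and Iyer \cite{CI} and Zhang \cite{Zh}, extended to mild solutions by Olivera \cite{Ol}, and the forward-backward system of Chen, Cruzeiro and Qian \cite{CCQ} in Besov spaces. These concern systems different from \eqref{FBSDS}. Lejay and Mardones Gonz\'alez \cite{LM} built a numerical scheme on \eqref{FBSDS}. We know of no proof of the theorem above other than that of \cite{DQT}.

Section \ref{sec:prel} fixes the notation, solves the PDEs and proves the It\^o formula. Section \ref{sec:main} states the theorem in full and treats the third line of \eqref{FBSDS}. Section \ref{sec:burgers} treats the first two lines, and Section \ref{sec:proof} completes the proof.

\section{Preliminaries}\label{sec:prel}

\subsection{Notations}

Throughout, $d\ge2$, $m>d/2$ is real, and $\nu,T>0$. The augmented filtrations of $W$ and $B$ are $\{\sF_s\}$ and $\{\sF^B_s\}$. On a given time interval, $S^2$ is the space of $\{\sF_s\}$-adapted c\`adl\`ag processes with $E\sup_s|Y_s|^2<\infty$, and $L^2_\sF$ is the space of predictable processes with $E\int|Z_s|^2ds<\infty$. We write $P_sh(x):=Eh(x+B_s)$, so that $\partial_sP_s=\frac12\Delta P_s$, and $\nabla v:=(\partial_jv^i)_{i,j}$, so that $(w\cdot\nabla)v=(\nabla v)w$.

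The Sobolev space $H^r$, of scalar or vector fields, has the norm $\|h\|_r^2=\int(1+|\xi|^2)^r|\hat h|^2d\xi$. We use the following textbook facts (see \cite{Tr} for the first two and \cite[Chapter III]{St} for the third).
\begin{itemize}
\item[(S1)] $H^m\hookrightarrow C_b$ and $H^{m+1}\hookrightarrow C^1_b$. Since $m-1>d/2-1$, also $H^{m-1}\hookrightarrow L^q$ for some $q\in(d,\infty)$.
\item[(S2)] $\|gh\|_r\le C\|g\|_m\|h\|_r$ for $0\le r\le m$. (For $r=0$ this follows from (S1), for $r=m$ it is the algebra property, and the rest is interpolation.)
\item[(S3)] If $h\in L^2$, then $P_\eps h\to h$ almost everywhere as $\eps\downarrow0$.
\end{itemize}

Let $\sD_\sigma$ be the set of divergence-free fields in $C_c^\infty$, and $H^r_\sigma$ its closure in $H^r$, $r\ge0$. This closure contains every divergence-free $v\in H^r$. Indeed, we may assume that $\hat v$ vanishes near $0$. Then $v^i=\sum_j\partial_jA^{ij}$ with the antisymmetric matrix $A^{ij}=\Delta^{-1}(\partial_jv^i-\partial_iv^j)\in H^{r+1}$, and $A$ can be approximated by antisymmetric matrices in $C_c^\infty$.

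For $0\le a<b\le T$, set
$$\cE[a,b]:=C([a,b];H^m)\cap L^2(a,b;H^{m+1}),$$
with the sum of the two norms. By (S1), each $v\in\cE[a,b]$ is a bounded continuous function of $(s,x)$, and
\begin{equation}\label{emb}
\sup_{s,x}|v(s,x)|+\Big(\int_a^b\|\nabla v(s)\|_{L^\infty}^2\,ds\Big)^{1/2}\le C\|v\|_{\cE[a,b]}.
\end{equation}
Elements of $L^2(a,b;H^{m-1})$ are represented by Borel functions of $(s,x)$; by Lemma \ref{ito}(i), the choice will not matter. For the gradient of $h\in H^m$ we take $\lim_{\eps\downarrow0}\nabla P_\eps h$ where the limit exists, and $0$ elsewhere. On $(T_0,T]$, the subscript ``loc'' means that a property holds on $[a,T]$ for every $a>T_0$.

For $v,w\in H^m$ and $\theta\in\{0,1\}$, define
$$\pi(v,w):=(-\Delta)^{-1}\sum_{i,j}\partial_i\partial_j(v^iw^j),\qquad
N_\theta(v,w):=(v\cdot\nabla)w+\theta\,\nabla\pi(v,w).$$
The symbol $-\xi_i\xi_j/|\xi|^2$ is bounded, so (S2) gives
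\begin{equation}\label{bil}
\|\pi(v,w)\|_m+\|N_\theta(v,w)\|_{m-1}\le C\|v\|_m\|w\|_m.
\end{equation}
Moreover,
\begin{equation}\label{div}
\dv v=0\quad\Longrightarrow\quad \dv N_1(v,v)=\sum_{i,j}\partial_i\partial_j(v^iv^j)+\Delta\pi(v,v)=0.
\end{equation}

\subsection{Auxiliary results}

PDEs are understood in the sense of distributions.

\begin{lem}\label{heat}
Let $h\in H^m$ and $g\in L^2(a,b;H^{m-1})$. The only solution in $C([a,b];H^m)$ of
$\partial_tv+\frac\nu2\Delta v+g=0$, $v(b)=h$, is
\begin{equation}\label{duh}
v(t)=P_{\nu(b-t)}h+\int_t^bP_{\nu(s-t)}g(s)\,ds,
\end{equation}
and $\|v\|_{\cE[a,b]}\le C_0\big(\|h\|_m+\|g\|_{L^2(a,b;H^{m-1})}\big)$ with $C_0=C_0(\nu,T)$.
\end{lem}

\begin{proof}
The Fourier transform turns the problem into a linear ordinary differential equation for each $\xi$. Its solution is
$$\hat v(t)=k(b-t)\hat h+\int_t^bk(s-t)\hat g(s)\,ds,\qquad k(r):=e^{-\nu r|\xi|^2/2},$$
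which is \eqref{duh}. With $\lambda:=1+|\xi|^2$ we have $\int_0^Tk^2\le\int_0^Tk\le(T+2/\nu)/\lambda$. The Cauchy-Schwarz and Young inequalities in time give
$$\sup_t|\hat v(t)|^2+\lambda\int_a^b|\hat v(t)|^2dt\le C\Big(|\hat h|^2+\lambda^{-1}\int_a^b|\hat g(s)|^2ds\Big).$$
Multiply by $\lambda^m$ and integrate in $\xi$. Continuity in $t$ follows by dominated convergence.
\end{proof}

The next lemma treats Burgers' equation ($\theta=0$) and the Navier-Stokes equation ($\theta=1$) together.

\begin{lem}\label{pde}
Let $\theta\in\{0,1\}$, $h\in H^m$ and $\phi\in L^2(a,b;H^{m-1})$, and consider
\begin{equation}\label{E}
\partial_tv+\frac\nu2\Delta v+N_\theta(v,v)+\phi=0,\qquad v(b)=h.
\end{equation}

(i) There is at most one solution in $C([a,b];H^m)$.

(ii) For each $R>0$ there is $\delta=\delta(R,\nu,m,d,T)>0$ such that a solution $v\in\cE[a,b]$ exists whenever $b-a\le\delta$ and $\|h\|_m+\|\phi\|_{L^2(a,b;H^{m-1})}\le R$. If $\theta=1$ and $h,\phi$ are divergence free, then so is $v$.
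\end{lem}

\begin{proof}
Let $\|\cdot\|_*$ be the norm of $C([a,b];H^m)$, and let $\Phi(v)\in\cE[a,b]$ be given by \eqref{duh} with $g=N_\theta(v,v)+\phi$. The solutions of \eqref{E} are the fixed points of $\Phi$. By Lemma \ref{heat} and \eqref{bil}, there is $K=K(\nu,m,d,T)$ with
$$\|\Phi(v)-\Phi(w)\|_*\le K\sqrt{b-a}\,\big(\|v\|_*+\|w\|_*\big)\|v-w\|_*.$$
Thus $\Phi$ has Lipschitz constant $1/2$ on the ball $\{\|v\|_*\le\rho\}$ if $b-a\le(4K\rho)^{-2}$.

For (i), let $\rho$ bound two solutions, and apply this on successive intervals of length at most $(4K\rho)^{-2}$, starting from $b$.

For (ii), take $\rho=2C_0R$ and $\delta=(4K\rho)^{-2}$. Since $\|\Phi(0)\|_*\le\rho/2$, the ball is mapped into itself, and $\Phi^n(0)$ converges to a fixed point. In the divergence-free case, every $\Phi^n(0)$ is divergence free by \eqref{div}.
\end{proof}

Equation \eqref{E} means that $v(t)=h+\int_t^b[\frac\nu2\Delta v+N_\theta(v,v)+\phi]\,ds$. Hence solutions on adjacent intervals can be joined if they agree at the common endpoint.

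\begin{lem}\label{ito}
Fix $(t,x)\in[0,T)\times\bR^d$. Let $\beta$ be progressively measurable with $\int_t^T|\beta_s|^2ds<\infty$ a.s., and let
$$X_s=x+\int_t^s\beta_r\,dr+\sqrt\nu\,(W_s-W_t),\qquad s\in[t,T].$$

(i) For $g\in L^2(t,T;H^{m-1})$, the integral $I(g):=\int_t^T|g(s,X_s)|\,ds$ is a.s.\ finite, and it vanishes a.s.\ if $g=0$ a.e. If $g_n\to0$ in $L^2(t,T;H^{m-1})$, then $I(g_n)\to0$ in probability.

(ii) If $g\in L^2(t,T;H^{m-1})$ and $v\in\cE[t,T]$ satisfy $\partial_sv+\frac\nu2\Delta v+g=0$, then a.s., for all $s\in[t,T]$,
\begin{equation}\label{itof}
v(s,X_s)=v(T,X_T)+\int_s^T\big[g(r,X_r)-\nabla v(r,X_r)\beta_r\big]dr-\sqrt\nu\int_s^T\nabla v(r,X_r)\,dW_r.
\end{equation}
\end{lem}

\begin{proof}
(i) Set $\beta$ to zero once $\int_t^s|\beta_r|^2dr$ reaches $k$. This changes $X$ only on an event whose probability tends to $0$ as $k\to\infty$, so we may assume $\int_t^T|\beta_s|^2ds\le k$. By Girsanov's theorem, $(X_s-x)/\sqrt\nu$ is then a Brownian motion started at time $t$, under a probability $\bQ$ equivalent to $\bP$. Apply H\"older's inequality to the Gaussian density, with the exponent $q$ of (S1):
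$$E_\bQ I(g)\le C\int_t^T(s-t)^{-\frac{d}{2q}}\|g(s)\|_{L^q}\,ds\le C\|g\|_{L^2(t,T;H^{m-1})}.$$
The second inequality holds because $d/q<1$. The three assertions follow under $\bQ$, and hence under $\bP$.

(ii) Take $h_n\in C_c^\infty(\bR^d)$ and $g_n\in C_c^\infty((t,T)\times\bR^d)$ with $h_n\to v(T)$ in $H^m$ and $g_n\to g$ in $L^2(t,T;H^{m-1})$. The corresponding functions $v_n$ in \eqref{duh} are smooth, so the classical It\^o formula gives \eqref{itof} for $(v_n,g_n)$. By Lemma \ref{heat}, $v_n\to v$ in $\cE[t,T]$. By \eqref{emb}, $v_n\to v$ uniformly and $\nabla v_n\to\nabla v$ in $L^2(t,T;L^\infty)$. Therefore the terms containing $v_n$ and $\nabla v_n\beta$ converge a.s., and the stochastic integral converges in $L^2(\Omega)$. The term containing $g_n$ converges in probability by (i). This proves \eqref{itof} for each $s$, and both sides are continuous in $s$.
\end{proof}

\section{The FBSDS for the Navier-Stokes equation}\label{sec:main}

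A solution of $-d\tY_s=F_s\,ds-\tZ_s\,dB_s$, $\tY_\infty=0$, on $(0,\infty)$ is a pair of $\{\sF^B_s\}$-progressively measurable processes such that, for every $\eps>0$,
\begin{equation}\label{inf}
E\int_\eps^\infty|\tZ_s|^2ds<\infty\qquad\text{and}\qquad
\tY_\eps=\int_\eps^\infty F_s\,ds-\int_\eps^\infty\tZ_s\,dB_s\quad\text{a.s.}
\end{equation}
For the term $Y_t(t,x+B_s)$ in \eqref{FBSDS} to make sense, it is understood that $(\omega,t,x)\mapsto Y_t(t,x)$ is measurable for the product of $\sF_T$ and the Borel $\sigma$-algebra.

\begin{defn}\label{def}
We call $(X,Y,Z,\tY_0)$ an $H^m$-solution of FBSDS \eqref{FBSDS} on $(T_0,T]$ if $\tY_0\in L^2_\loc(T_0,T;H^{m-1})$ and, for almost every $(t,x)\in(T_0,T]\times\bR^d$:
\begin{itemize}
\item[(a)] $(X,Y,Z)(t,x)$ belongs to $S^2\times S^2\times L^2_\sF$ on $[t,T]$ and satisfies the first two lines of \eqref{FBSDS};
\item[(b)] the third line has a solution $(\tY,\tZ)(t,x)$, and $\tY_0(t,x)=\lim_{\eps\downarrow0}E\tY_\eps(t,x)$.
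\end{itemize}
Two solutions are identified if they agree for almost every $(t,x)$.
\end{defn}

\begin{rmk}
Definition 3.1 of \cite{DQT} requires in addition that $Y_\cdot(t,x)\in L^2(t,T;L^\infty(\Omega))$ for each $t$ and almost every $x$. The solution constructed below has a bounded $Y$, so it meets this requirement. Uniqueness is proved without it.
\end{rmk}

A \emph{strong solution} of \eqref{NS} on $(T_0,T]$ is a pair $(u,p)$ satisfying \eqref{NS}, where $p$ is a distribution and
\begin{equation}\label{class}
u\in C_\loc((T_0,T];H^m_\sigma)\cap L^2_\loc(T_0,T;H^{m+1}_\sigma).
\end{equation}
Its uniqueness refers to $u$ and $\nabla p$. The following theorem contains Theorems 1.1 and 3.1 of \cite{DQT}.

\begin{thm}\label{main}
Let $d\ge2$, $m>d/2$, $\nu>0$, $G\in H^m_\sigma$ and $f\in L^2(0,T;H^{m-1}_\sigma)$. There is $T_0\in[0,T)$, depending only on $\nu$, $m$, $d$, $T$, $\|G\|_m$ and $\|f\|_{L^2(0,T;H^{m-1})}$, such that FBSDS \eqref{FBSDS} has a unique $H^m$-solution on $(T_0,T]$. It has a version with the following properties.

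(i) The field $u(t,x):=Y_t(t,x)$ is deterministic and satisfies \eqref{class}.

(ii) For $T_0<t\le s\le T$,
$$Z_t(t,\cdot)=\nabla Y_t(t,\cdot),\qquad Y_s(t,\cdot)=Y_s(s,X_s(t,\cdot)),\qquad Z_s(t,\cdot)=Z_s(s,X_s(t,\cdot)).$$

(iii) $\tY_0=\nabla p$ for a scalar function $p$. For every $(t,x)\in(T_0,T]\times\bR^d$, a.s., for all $r\in[t,T]$,
$$Y_r(r,X_r(t,x))=G(X_T(t,x))+\int_r^T(f+\nabla p)(s,X_s(t,x))\,ds-\sqrt\nu\int_r^TZ_s(s,X_s(t,x))\,dW_s.$$

(iv) $(u,p)$ is the unique strong solution of \eqref{NS} on $(T_0,T]$.
\end{thm}

We first show that the third line of \eqref{FBSDS} computes a pressure gradient.

\begin{lem}\label{pressure}
Let $w\in H^m$. For every $x\in\bR^d$, equation \eqref{inf} with $F_s=F_s[w](x)$ has a unique solution $(\tY(x),\tZ(x))$, and
$$E\tY_\eps(x)=\nabla P_\eps\pi(w,w)(x),\qquad\eps>0.$$
Consequently $\lim_{\eps\downarrow0}E\tY_\eps=\nabla\pi(w,w)$ almost everywhere.
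\end{lem}

\begin{proof}
Since $w$ is bounded, $\|F_s\|_{L^2(\Omega)}\le Cs^{-3/2}$, so $\int_\eps^\infty F_s\,ds\in L^2(\Omega)$. The martingale representation theorem gives a unique solution on each $[\eps,\infty)$, with $\tY_s=E[\int_s^\infty F_r\,dr\,|\,\sF^B_s]$. By uniqueness, these solutions fit together on $(0,\infty)$.

For bounded $h$, differentiating the Gaussian density gives $E[h(x+B_r)B^i_r]=r\,\partial_iP_rh(x)$. Apply this with $r=s/3$ to each of the three independent increments in \eqref{F}. With $\pi:=\pi(w,w)$, we obtain
$$EF_s=\frac12\sum_{i,j}\nabla\partial_i\partial_jP_s(w^iw^j)(x)=-\frac12\nabla\Delta P_s\pi(x)=-\partial_s\nabla P_s\pi(x).$$
As $\pi$ is bounded, $|\nabla P_s\pi|\le Cs^{-1/2}\to0$ when $s\to\infty$. Hence $E\tY_\eps(x)=\int_\eps^\infty EF_s\,ds=\nabla P_\eps\pi(x)$. The last assertion is (S3), applied to $\nabla\pi\in L^2$.
\end{proof}

\section{FBSDEs for Burgers' equation}\label{sec:burgers}

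We now treat the first two lines of \eqref{FBSDS} with a given force $\phi$:
\begin{equation}\label{FBSDE}
\left\{\begin{aligned}
X_s&=x+\int_t^sY_r\,dr+\sqrt\nu\,(W_s-W_t),\\
Y_s&=G(X_T)+\int_s^T\phi(r,X_r)\,dr-\sqrt\nu\int_s^TZ_r\,dW_r,\qquad s\in[t,T].
\end{aligned}\right.
\end{equation}

\begin{prop}\label{burgers}
Let $\phi\in L^2(a,T;H^{m-1})$, and suppose that $v\in\cE[a,T]$ solves
\begin{equation}\label{B}
\partial_tv+\frac\nu2\Delta v+(v\cdot\nabla)v+\phi=0,\qquad v(T)=G.
\end{equation}
Then for every $(t,x)\in[a,T]\times\bR^d$, FBSDE \eqref{FBSDE} has exactly one solution in $S^2\times S^2\times L^2_\sF$. It is given by
\begin{equation}\label{sol}
X_s=x+\int_t^sv(r,X_r)\,dr+\sqrt\nu\,(W_s-W_t),\qquad Y_s=v(s,X_s),\qquad Z_s=\nabla v(s,X_s).
\end{equation}
\end{prop}

\begin{proof}
The case $t=T$ is trivial, so let $t<T$. For any $X$ as in Lemma \ref{ito}, formula \eqref{itof} with $g=(\nabla v)v+\phi$ reads
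\begin{equation}\label{key}
\begin{aligned}
v(s,X_s)={}&G(X_T)+\int_s^T\phi(r,X_r)\,dr-\sqrt\nu\int_s^T\nabla v(r,X_r)\,dW_r\\
&-\int_s^T\nabla v(r,X_r)\big[\beta_r-v(r,X_r)\big]\,dr.
\end{aligned}
\end{equation}

\emph{Existence.} By \eqref{emb}, $v$ is bounded, and the Lipschitz constant $\ell(r):=\|\nabla v(r)\|_{L^\infty}$ is square integrable in time. The equation for $X$ in \eqref{sol} therefore has a unique solution for each path of $W$, and Picard iteration shows that it is adapted. The triple \eqref{sol} lies in $S^2\times S^2\times L^2_\sF$ by \eqref{emb}. Taking $\beta_r=v(r,X_r)$ in \eqref{key} shows that it solves \eqref{FBSDE}.

\emph{Uniqueness.} Let $(X,Y,Z)$ be any solution, and put $D_s:=Y_s-v(s,X_s)$. Subtract \eqref{key}, with $\beta=Y$, from the second line of \eqref{FBSDE}. The force cancels:
$$D_s=\int_s^T\nabla v(r,X_r)D_r\,dr-\sqrt\nu\int_s^T\big[Z_r-\nabla v(r,X_r)\big]\,dW_r.$$
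The integrand of the stochastic integral lies in $L^2_\sF$. Conditioning on $\sF_s$ gives
$$E|D_s|\le\int_s^T\ell(r)\,E|D_r|\,dr.$$
Since $E|D_s|$ is bounded in $s$, Gronwall's inequality yields $D=0$. It\^o's isometry then yields $Z_r=\nabla v(r,X_r)$ in $L^2_\sF$. Finally, $X$ solves the first equation in \eqref{sol}, which determines it.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\textbf{Step 1. The Navier-Stokes equation.} Take $\delta$ from Lemma \ref{pde}(ii) with $R=1+\|G\|_m+\|f\|_{L^2(0,T;H^{m-1})}$, and set $T_0:=\max\{T-\delta,0\}$. That lemma gives a divergence-free solution $u\in\cE[T_0,T]$ of
\begin{equation}\label{NS1}
\partial_tu+\frac\nu2\Delta u+N_1(u,u)+f=0,\qquad u(T)=G.
\end{equation}
With $p:=\pi(u,u)\in C([T_0,T];H^m)$, the pair $(u,p)$ is a strong solution of \eqref{NS}.

Let $(u',p')$ be another strong solution. By \eqref{div}, the field
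$$e(t):=u'(t)-G-\int_t^T\Big[\frac\nu2\Delta u'+N_1(u',u')+f\Big]ds$$
lies in $H^0_\sigma$. Gradients vanish when tested against $\sD_\sigma$, so \eqref{NS} shows that $e(t)$ is orthogonal to $\sD_\sigma$. Thus $e=0$, that is, $u'$ solves \eqref{NS1}. Lemma \ref{pde}(i) gives $u'=u$, and then \eqref{NS} gives $\nabla p'=\nabla p$.

\medskip
\noindent\textbf{Step 2. Existence and the representations.} Put $\tY_0:=\nabla p\in C([T_0,T];H^{m-1})$. Then $u$ solves Burgers' equation \eqref{B} with $\phi=f+\tY_0$. For every $(t,x)$, define $(X,Y,Z)(t,x)$ by \eqref{sol} with $v=u$. Proposition \ref{burgers} gives condition (a) of Definition \ref{def}, and
\begin{equation}\label{rep}
Y_s(t,x)=u(s,X_s(t,x)),\qquad Z_s(t,x)=\nabla u(s,X_s(t,x)).
\end{equation}
In particular, $Y$ is bounded, $Y_t(t,\cdot)=u(t)$ and $Z_t(t,\cdot)=\nabla u(t)$. Lemma \ref{pressure} with $w=u(t)$ gives condition (b), for every $t$ and almost every $x$. Assertions (i) and (iv) now follow from Step 1, and (ii) follows from \eqref{rep}. In view of (ii), assertion (iii) is the second line of \eqref{FBSDE}.

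\medskip
\noindent\textbf{Step 3. Uniqueness.} Let $(X',Y',Z',\tY_0')$ be any $H^m$-solution on $(T_0,T]$, and put
$$\phi:=f+\tY_0'\in L^2_\loc(T_0,T;H^{m-1}).$$
Let $b$ be the smallest number in $[T_0,T]$ such that $\tY_0'=\nabla p$ a.e.\ on $(b,T)\times\bR^d$. We claim that $b=T_0$.

Suppose that $b>T_0$. On $[b,T]$, which may be a single point, $u$ solves \eqref{B} with the force $\phi$. By Lemma \ref{pde}(ii) with $\theta=0$ and $h=u(b)$, this solution extends to a solution $v\in\cE[a,T]$ of \eqref{B} for some $a\in(T_0,b)$. By condition (a) and Proposition \ref{burgers},
$$Y'_t(t,y)=v(t,y)\quad\text{a.s., for a.e. }(t,y)\in(a,T)\times\bR^d.$$
The variable $B_s$ has a density and is independent of $\sF_T$. By Fubini's theorem, for a.e.\ $t\in(a,T)$ and every $x$, we therefore have
$$F_s[Y'_t(t,\cdot)](x)=F_s[v(t)](x)\qquad ds\otimes d\bP\text{-a.e.}$$
Condition (b) and Lemma \ref{pressure} give $\tY_0'=\nabla\pi(v,v)$ a.e.\ on $(a,T)\times\bR^d$. Inserting this into \eqref{B} shows that $v$ solves \eqref{NS1} on $[a,T]$. By Lemma \ref{pde}(i), $v=u$. Hence $\tY_0'=\nabla p$ a.e.\ on $(a,T)\times\bR^d$, which contradicts the choice of $b$.

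Thus $\tY_0'=\tY_0$ a.e. Proposition \ref{burgers} with $v=u$ now gives $(X',Y',Z')(t,x)=(X,Y,Z)(t,x)$ at every $(t,x)$ where condition (a) holds. This proves the theorem. \qed

\begin{rmk}
Steps 2 and 3 do not use that $T-T_0$ is small. Applied on the subintervals $[a,T]$, they prove the conclusions of Theorem \ref{main} on every interval $(T_0,T]\subset(0,T]$ on which \eqref{NS} has a strong solution, including the maximal one.
\end{rmk}

\begin{rmk}
For $d\le3$, the term ``strong solution'' is also used for the larger class $L^\infty_\loc(T_0,T;H^1_\sigma)\cap L^2_\loc(T_0,T;H^2)$; see \cite{Te}. The classical energy argument gives uniqueness there too. If $u'$ is a solution in this class, then $(u'\cdot\nabla)u'$ and $\partial_tu'$ lie in $L^2_\loc(T_0,T;L^2)$. We may thus test the equation for $w=u'-u$ against $w$, and obtain
$$\frac12\|w(t)\|_0^2+\frac\nu2\int_t^T\|\nabla w\|_0^2\,ds=\int_t^T\langle(w\cdot\nabla)u,w\rangle_{L^2}\,ds\le\int_t^T\|\nabla u\|_{L^\infty}\|w\|_0^2\,ds.$$
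By \eqref{emb} and Gronwall's inequality, $w=0$.
\end{rmk}

\end{document}
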